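\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Lem}[Th]{Lemma}
\theoremstyle{remark}
\newtheorem{Ex}[Th]{Example}
\numberwithin{equation}{section}
\def\C{\mathbb C}
\def\Z{\mathbb Z}
\def\B{\mathbb B}
\def\cX{\mathcal X}
\def\cE{\mathcal E}
\def\wt{\widetilde}
\def\dbar{\bar\partial}

\begin{document}
\title{Infinite bubbling as a total transform}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In a holomorphic family of surfaces with a global spherical shell, an exceptional curve can disappear in the limit. Dloussky and Teleman proved that its lift to the universal cover nevertheless extends to a flat family of effective divisors, the limit being an infinite series of compact rational curves.

We give a short proof, in which the divisor is written down instead of being obtained as a limit. The universal cover is a chain of copies of a blown up ball with a hole, and on the $l$-th copy the divisor is the pull-back of an exceptional divisor by the $l$-th iterate of the gluing map. This formula works with parameters, because locally every family is obtained by varying the blown up points and the gluing map. The key to this last fact is one application of Stokes' formula.
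\end{abstract}

\maketitle

MSC: 32J15, 32G05, 32Q57

\tableofcontents

\section{Introduction: Can one write down the limit of the exceptional curves?}

\subsection{Exceptional curves in families of GSS surfaces}

A \emph{GSS surface} is a compact connected complex surface $X$ containing a global spherical shell, that is, an open set with connected complement which is biholomorphic to a neighborhood of $S^3\subset\C^2$. We do not require $X$ to be minimal. Its fundamental group is $\Z$, and a lift of the sphere cuts the universal cover $\wt X$ into two halves. As in \cite{DT}, the end of $\wt X$ lying in the half with strictly pseudo-convex boundary is called \emph{pseudo-concave}, and the other end \emph{pseudo-convex}.\footnote{These names do not depend on the shell. Otherwise suitable lifts of two spheres would bound a compact connected strictly pseudo-convex surface with disconnected boundary, and there is no such surface \cite{KR}.}

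We call a class $e\in H_2(X,\Z)$ \emph{exceptional} if $e^2=K\cdot e=-1$, and we use the same definition on $\wt X$. The exceptional classes of $X$ form its standard basis. They are represented by spheres, and the lifts of these spheres give the exceptional classes of $\wt X$. A divisor is \emph{simply exceptional} if it is the fiber over $y$, with its multiplicities, of an iterated blow up of a smooth surface at a point $y$ and at points lying over $y$. The basic example is an exceptional curve of the first kind. A \emph{series} of curves means a locally finite sum.

Every minimal GSS surface with $b_2>0$ is a degeneration of blown up Hopf surfaces \cite{Ka}. The exceptional curves of these surfaces have no limit in the minimal one. Dloussky and Teleman discovered that their lifts to the universal cover do converge, and named the phenomenon \emph{infinite bubbling}.

\subsection{The theorems of Dloussky and Teleman}

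Let $p:\cX\to B$ be a holomorphic family of compact connected surfaces over a 2-connected complex manifold, for instance a ball in $\C^r$. The fibers of the universal cover $\wt\cX\to B$ are the universal covers $\wt X_b$, and their homology groups are canonically identified with each other.

\begin{Th}\label{main}
Suppose that all the fibers $X_b$ are GSS surfaces with $b_2>0$. Let $\wt e\in H_2(\wt X_b,\Z)$ be an exceptional class and $e$ its image in $H_2(X_b,\Z)$. There is an effective divisor $\wt\cE\subset\wt\cX$, flat over $B$, whose fibers $\wt E_b$ have the following properties.
\begin{enumerate}
\item $\wt E_b$ is a series of compact smooth rational curves. It is bounded towards the pseudo-convex end and represents the image of $\wt e$ in the Borel--Moore group $H_2^{\rm BM}(\wt X_b,\Z)$. No other series of compact curves has these two properties, and its coefficients are given by the recursion \eqref{rec}.
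\item If $X_b$ contains a simply exceptional divisor in the class $e$, then $\wt E_b$ is a lift of this divisor.
\item Otherwise the series $\wt E_b$ is infinite, and escapes to infinity towards the pseudo-concave end.
\end{enumerate}
\end{Th}

This contains \cite[Theorem 1.3]{DT} and the identification of the limit in \cite[Theorem 4.8]{DT}. For a degeneration of blown up Hopf surfaces over a disk it gives \cite[Theorem 1.2]{DT}. We shall deduce from it the following statement, which contains \cite[Theorem 1.4]{DT}.

\begin{Th}\label{codim}
Let $Z\subset B$ be an analytic subset of codimension $\geq2$. Suppose that $X_b$ is a GSS surface with $b_2>0$ for $b\notin Z$, and is minimal for $b\in Z$. For every exceptional class $\wt e$ there is an effective divisor $\wt\cE\subset\wt\cX$, flat over $B$, whose fibers over $B\setminus Z$ are as in Theorem \ref{main}. For $b\in Z$ the fiber $\wt E_b$ represents the image of $\wt e$ in $H_2^{\rm BM}(\wt X_b,\Z)$, is non-compact, and is bounded towards the pseudo-convex end (the ends being named by continuity).
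\end{Th}

\subsection{Earlier work. The idea of the proof}

The proof in \cite{DT} starts from the set of parameters for which $e$ is represented by a simply exceptional divisor. When this set is non-empty, its complement is shown to be a divisor, using Douady and Barlet spaces, Enoki's classification theorem, Gauduchon degrees and Rad\'o's theorem. The lifted curves are then extended across the complement by a barrier argument and the Remmert--Stein theorem. When the set is empty, one first passes to a larger family. The limit is identified at the end.

We start instead from a formula. A GSS surface is glued from a blown up ball $M$ by a holomorphic map $g:M\to M$. The iterates of $g$ fit together into a holomorphic map $q$ from one half of $\wt X$ to $M$, and the required divisor is
$$\wt E=q^*D,$$
where $D\subset M$ is the total transform of an exceptional curve. The formula makes no distinction between minimal and non-minimal fibers, so nothing has to be extended. Two points need proof. The first is that $M$ and $g$ can be chosen to depend holomorphically on the parameter (Section \ref{def}). The second is that the components of $q^*D$ are compact. This comes down to the fact that three components of the exceptional locus of an iterated blow up never meet (Section \ref{single}).

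The only result on class VII surfaces that we use is Kato's description of a single GSS surface. Several ideas come from earlier work. Families obtained by varying Kato's construction go back to \cite{Ka} and are studied in detail in \cite{D2}. We claim no novelty for the statement of Proposition \ref{local}, but we prove it in full. The maps $q$ and $q_m$ below are Dloussky's contraction maps \cite{D1}, which also appear in \cite[Section 4]{DT}. The triangular system for the coefficients is that of \cite[Proposition 4.6, Remark 4.7]{DT}, and the sum of translates used for Theorem \ref{codim} is taken from \cite[Section 3]{DT}.

A proof of the GSS conjecture has recently been proposed in \cite{O}; see also \cite{Li}. It constructs infinite divisors on the cyclic cover of a single surface by weighted index theory, and we make no use of it. It does bear on the auxiliary extension theorems \cite[Theorems 3.1, 3.5]{DT}, which assume a strictly pseudo-convex sphere instead of a shell. Our argument needs a shell, so it bypasses these two statements and does not reprove them. Granting \cite{O}, all the surfaces occurring in them are GSS surfaces, and they become special cases of Theorem \ref{main}.

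\section{Deformations of Kato data}\label{def}

Let $\B\subset\C^2$ be the open unit ball and $S$ its boundary. Let $\B'$ be a slightly larger concentric ball, which we shrink when convenient. A \emph{Kato datum} consists of a composition $\Pi:Y\to\B'$ of $n$ blow ups at points lying over $\B$, and an open holomorphic embedding $\sigma:\B'\to\Pi^{-1}(\B)$. Put
$$M:=\Pi^{-1}(\bar\B),\qquad A:=M\setminus\sigma(\B),\qquad g:=\sigma\circ\Pi,\qquad F:=\Pi\circ\sigma .$$
The map $g$ is biholomorphic near the outer boundary $\partial M$ of $A$, and sends it to the inner boundary $\sigma(S)$. Gluing the two by $g$ gives a GSS surface $X(\Pi,\sigma)$ with $b_2=n$. Kato's theorem says that every GSS surface is of this form (\cite{Ka}; see also \cite{D1}, \cite[Section 1]{IOP}). The quotient map extends to a local biholomorphism $\nu$ from a neighborhood of $Y\setminus\sigma(\B)$ onto $X(\Pi,\sigma)$, with $\nu\circ g=\nu$ near $\partial M$.

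Since $F(\B')\subset\B\Subset\B'$, the Schwarz lemma shows that $F$ contracts the Kobayashi distance of $\B'$ by a factor $<1$. Hence $F$ has a fixed point $a\in\B$, and
\begin{equation}\label{contr}
F^l\to a,\qquad g^l\to O:=\sigma(a)\qquad\text{uniformly as }l\to\infty .
\end{equation}

A \emph{family of Kato data} over a manifold $T$ is defined in the same way: one blows up $\B'\times T$ successively along $n$ holomorphic sections, and $\sigma$ depends holomorphically on $t\in T$. Gluing then gives a holomorphic family of GSS surfaces. This construction commutes with base change.

\begin{Prop}\label{local}
Let $\cX\to B$ be a holomorphic family of compact surfaces with a GSS fiber $X_{b_0}$. Over a neighborhood of $b_0$, it is isomorphic to the family glued from a family of Kato data.
\end{Prop}

Write $X_{b_0}=X=X(\Pi,\sigma)$ and denote tangent sheaves by $\Theta$. The cohomology of the compact sets $A$ and $S$ is understood as the direct limit over their neighborhoods. The main point is that infinitesimal deformations of $X$ extend across the hole $\sigma(\B)$.

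\begin{Lem}\label{stokes}
For every $\xi\in H^1(X,\Theta)$, the class $\nu^*\xi\in H^1(A,\Theta)$ is the restriction of a class in $H^1(Y,\Theta)$.
\end{Lem}

\begin{proof}
Represent $\xi$ by a $\dbar$-closed $\Theta$-valued $(0,1)$-form, and let $\varphi$ be its pull-back by $\nu$. For a holomorphic section $\eta$ of $\Omega^1\otimes\Omega^2$ on $\B'$ put
$$I(\eta):=\int_S\langle\sigma^*\varphi,\eta\rangle ,$$
where the bracket contracts $\Theta$ with $\Omega^1$ and produces a $(2,1)$-form. The $(2,1)$-form $\langle\varphi,\Pi^*\eta\rangle$ is $\dbar$-closed near $A$, hence closed. Near $\partial M$ we have $\varphi=g^*\varphi=\Pi^*\sigma^*\varphi$. Stokes' formula on $A$ therefore gives
$$I(\eta)=\int_{\partial M}\langle\varphi,\Pi^*\eta\rangle=\int_{\sigma(S)}\langle\varphi,\Pi^*\eta\rangle=I(F^*\eta).$$
By \eqref{contr} and Cauchy's estimates, $(F^l)^*\eta\to0$ uniformly on $S$. Thus $I=0$.

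Let $\chi$ be a smooth function on $Y$, supported in the domain of $\varphi$ and equal to $1$ near $Y\setminus\sigma(\B)$. The form $\psi:=\dbar(\chi\varphi)$ has compact support in $\sigma(\B)$, and $\int_\B\langle\sigma^*\psi,\eta\rangle=I(\eta)=0$ for every $\eta$. By Serre duality \cite{Se}, a compactly supported $(0,2)$-form on $\B$ has a compactly supported $\dbar$-primitive as soon as it pairs to zero with all holomorphic $2$-forms. By density, polynomial forms suffice. Applying this to the two components of $\sigma^*\psi$, we get $\psi=\dbar\beta$ with $\beta$ compactly supported in $\sigma(\B)$. The form $\chi\varphi-\beta$ is $\dbar$-closed on $Y$ and equals $\varphi$ near $A$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{local}]
We use the completeness theorem of Kodaira and Spencer \cite{KS}: if a deformation of a compact manifold over a smooth base has surjective Kodaira--Spencer map, then every deformation of that manifold over a smooth base is locally a pull-back of it. So it suffices to find one family of Kato data through $(\Pi,\sigma)$ for which the Kodaira--Spencer map $\kappa$ of the glued family maps onto $H^1(X,\Theta)$.

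\smallskip
\emph{Step 1. Moving the centers.} Letting the $n$ centers of $\Pi$ move freely gives a family $\mathcal Y=(Y_t)_{t\in T}$ over a polydisk of dimension $2n$. Its Kodaira--Spencer map $\kappa_Y:T_0T\to H^1(Y,\Theta)$ is onto. This standard fact follows by induction on $n$, starting from $H^1(\B',\Theta)=0$. Indeed, let $\pi:Y\to Y'$ be the last blow up, with center $x$. Then $\pi_*\Theta=\mathfrak m_x\Theta$ and $R^1\pi_*\Theta=0$, which gives an exact sequence
$$T_xY'\longrightarrow H^1(Y',\mathfrak m_x\Theta)=H^1(Y,\Theta)\longrightarrow H^1(Y',\Theta).$$
Vector fields tangent to a section lift to the blow up along it, so $\kappa_Y$ is the Kodaira--Spencer map of the family of pointed surfaces deforming $(Y',x)$. Moving $x$ alone gives the image of the first arrow. The composition of $\kappa_Y$ with the second arrow is onto by induction. Hence $\kappa_Y$ is onto.

The Stein submanifold $\sigma(\B')$ has a Stein neighborhood in $\mathcal Y$ \cite{Si}, on which the coordinate vector fields of $T$ lift to holomorphic vector fields. After shrinking $\B'$ and $T$, their flows extend $\sigma$ to a holomorphic family of embeddings $\sigma_t:\B'\to Y_t$. We obtain a family of Kato data $(\Pi_t,\sigma_t)$. Near $A$ the quotient maps form a local isomorphism of families, so
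\begin{equation}\label{ks}
\nu^*\kappa(w)=\kappa_Y(w)|_A\qquad\text{for }w\in T_0T .
\end{equation}

\emph{Step 2. Moving the gluing map.} Cutting $X$ along the sphere gives the exact Mayer--Vietoris sequence
$$H^0(S,\Theta)\stackrel{\delta}{\longrightarrow}H^1(X,\Theta)\stackrel{\nu^*}{\longrightarrow}H^1(A,\Theta).$$
Choose a finite dimensional subspace $V\subset H^0(S,\Theta)$ with $\delta(V)=\ker\nu^*$. By Hartogs' theorem its elements extend to holomorphic maps from a neighborhood of $\bar\B$ to $\C^2$. Consider the Kato data
$$\big(\Pi_t,\ \sigma_t\circ(\mathrm{id}+v)\big),\qquad (t,v)\in T\times V\text{ close to }0 .$$
In the direction $v$ only the gluing map varies, and its derivative is the vector field $v$. By the \v Cech description of the Kodaira--Spencer class, $\kappa(v)=\pm\delta(v)$. Thus $\kappa(V)=\ker\nu^*$.

\smallskip
Now let $\xi\in H^1(X,\Theta)$. By Lemma \ref{stokes}, the surjectivity of $\kappa_Y$ and \eqref{ks}, there is $w\in T_0T$ with $\nu^*\xi=\nu^*\kappa(w)$. Then $\xi-\kappa(w)\in\kappa(V)$, so $\kappa$ is onto.
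\end{proof}

\section{The case of a single surface. Total transforms}\label{single}

Fix $X=X(\Pi,\sigma)$ with $n\geq1$. Its universal cover is a chain $\wt X=\bigcup_{l\in\Z}A_l$ of copies of $A$, the outer boundary of $A_{l+1}$ being glued by $g$ to the inner boundary of $A_l$. Let $f$ be the deck transformation taking $A_l$ to $A_{l+1}$. The half $W:=\bigcup_{l\geq0}A_l$ contains the pseudo-concave end.

Number the blow ups in $\Pi$ from $0$ to $n-1$, and let $D_j\subset M$ be the total transform of the $j$-th exceptional curve. The classes $[D_j]$ form a basis of $H_2(M,\Z)=H_2(A,\Z)=H_2(X,\Z)$. Let $\wt e_{ln+j}$ be the copy of $[D_j]$ in $H_2(A_l,\Z)$. The pieces are glued along 3-spheres, so $(\wt e_k)_{k\in\Z}$ is a basis of $H_2(\wt X,\Z)$, with
$$\wt e_i\cdot\wt e_k=-\delta_{ik},\qquad K\cdot\wt e_k=-1 .$$
In particular the $\wt e_k$ are exactly the exceptional classes of $\wt X$.

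Define
$$q:W\to M,\qquad q:=g^l\ \text{ on }A_l .$$
These formulas are compatible with the gluing, so $q$ is holomorphic. We have $q\circ f=g\circ q$, and $q$ tends to $O$ at infinity by \eqref{contr}. Put
\begin{equation}\label{formula}
\wt E_j:=q^*D_j,\qquad \wt E_{ln+j}:=f^l(\wt E_j)\qquad(0\leq j<n,\ l\in\Z).
\end{equation}
On $A_0$ the map $q$ is the inclusion, and $D_j$ does not meet $\partial M$. So $q^*D_j$ is an effective divisor in $W$ which does not meet $\partial W$. Extending it by zero, we regard each $\wt E_i$ as an effective divisor in $\wt X$, bounded towards the pseudo-convex end.

\begin{Lem}\label{class}
$\wt E_i$ represents the image of $\wt e_i$ in $H_2^{\rm BM}(\wt X,\Z)$.
\end{Lem}

\begin{proof}
We may assume $0\leq i<n$. The bundle $\mathcal O(\wt E_i)$ is trivial on $A_l$ for $l<0$, and equals $\mathcal O(D_i)$ on $A_0$. It is also trivial on $A_l$ for $l>0$, because $g^l$ factors through a ball. Hence $\wt E_i\cdot\wt e_k=-\delta_{ik}=\wt e_i\cdot\wt e_k$ for all $k$. These numbers determine a class in $H_2^{\rm BM}(\wt X,\Z)=H^2(\wt X,\Z)=\mathrm{Hom}(H_2(\wt X,\Z),\Z)$.
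\end{proof}

To study the components of $\wt E_i$ we compare $W$ with finite blow ups of the ball. For $m\geq0$ let $N_m$ be obtained from $A_0\cup\dots\cup A_m$ by filling the last hole, that is, by replacing $A_m$ with $M$. The interior $\Omega_m$ of $A_0\cup\dots\cup A_m$ is an open subset of both $\wt X$ and $N_m$. Applying $g$ on the last piece and the identity elsewhere gives a map $N_{m+1}\to N_m$, which is a composition of $n$ blow ups. Thus $N_m\to\bar\B$ is a composition of $(m+1)n$ blow ups, which we number from $0$. Its exceptional locus is a normal crossing union of smooth rational curves. The total transform $D_k^m\subset N_m$ of the $k$-th exceptional curve has class $\wt e_k$, by the computation in Lemma \ref{class}.

Let $q_m:W\to N_m$ be the identity on $A_0\cup\dots\cup A_m$, and $q\circ f^{-m}$, with values in the last piece $M$, on $f^m(W)$. This map is holomorphic, and tends at infinity to the copy $O_m\notin\Omega_m$ of $O$ in the last piece. By construction
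\begin{equation}\label{trunc}
q_m^{-1}(\Omega_m)=\Omega_m,\qquad \wt E_k=q_m^*D_k^m\quad\text{for }0\leq k<(m+1)n .
\end{equation}

\begin{Lem}\label{compact}
Every irreducible component of $\wt E_i$ is compact.
\end{Lem}

\begin{proof}
Assume $i\geq0$, and suppose that $\Gamma$ is a non-compact component. For $s=0,1,2$ the curve $\Gamma_s:=f^s(\Gamma)$ is a component of $\wt E_{i+sn}$. These three curves are distinct, since no non-empty subset of $W$ is invariant under a non-trivial group of deck transformations.

Take $m$ so large that \eqref{trunc} applies to $k=i+2n$ and all three curves meet $\Omega_m$. Then $q_m$ maps $\Gamma_s$ into a component $R_s\simeq\mathbb P^1$ of the exceptional locus of $N_m\to\bar\B$. This map is not constant, so its image is open. Since $\Gamma_s$ is closed and non-compact, and $q_m\to O_m$ at infinity, the closure of the image is $q_m(\Gamma_s)\cup\{O_m\}$. As $R_s\setminus\{O_m\}$ is connected, it follows that
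$$R_s=q_m(\Gamma_s)\cup\{O_m\}.$$
By \eqref{trunc} we get $R_s\cap\Omega_m=\Gamma_s\cap\Omega_m$. So $R_0,R_1,R_2$ are three distinct components through the point $O_m$, which is impossible for a normal crossing curve.
\end{proof}

\begin{Prop}\label{fiber}
The divisor $\wt E_i$ has the properties {\rm(1)--(3)} of Theorem \ref{main} for the surface $X$ and the class $\wt e_i$.
\end{Prop}

\begin{proof}
(1) After a deck transformation, any given compact irreducible curve of $\wt X$ lies in some $\Omega_m$. It is contracted by $N_m\to\bar\B$, so it is the strict transform of the $k$-th exceptional curve for some $k$. Hence it is smooth and rational, and its class is
$$\wt e_k-\sum_{l\in P_k}\wt e_l,\qquad P_k\subset\{l\in\Z\mid l>k\}\text{ finite}.$$
Here $P_k$ lists the later blow ups whose centers lie on the successive strict transforms. Two curves can be moved into the same $\Omega_m$, so there is at most one curve with a given leading index $k$. Call it $C_k$.

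Let $\sum a_kC_k$ be a series bounded towards the pseudo-convex end, with $a_k:=0$ if there is no curve $C_k$. The curve $C_k$ meets the piece which carries $\wt e_k$, because $C_k\cdot\wt e_k\neq0$. Therefore $a_k=0$ for $k\ll0$. Intersecting with each $\wt e_l$, we see that the series represents $\wt e_i$ if and only if
\begin{equation}\label{rec}
a_l=\delta_{il}+\sum_{k<l,\ l\in P_k}a_k\qquad\text{for all }l\in\Z .
\end{equation}
This recursion has only one solution vanishing for $l\ll0$. It satisfies $a_l=0$ for $l<i$ and $a_i=1$. By Lemmas \ref{class} and \ref{compact}, $\wt E_i$ is such a series. This proves (1), and shows that $C_i$ exists for every $i$.

(2) A simply exceptional divisor has a simply connected neighborhood, so it lifts to $\wt X$. The class of a lift is exceptional, hence equal to some $\wt e_k$. If it has the same image in $H_2(X,\Z)$ as $\wt e_i$, then $k\equiv i \bmod n$, so another lift has class $\wt e_i$. By the uniqueness in (1), this lift is $\wt E_i$.

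(3) Since $\wt E_i$ is bounded towards the pseudo-convex end, it suffices to show that if $\wt E_i$ is compact, then it projects isomorphically to a simply exceptional divisor in $X$. Assume $0\leq i<n$ and choose $m$ with $\wt E_i\subset\Omega_m$. Then $D_i^m\cap\Omega_m=\wt E_i$ is non-empty and compact, and $D_i^m$ is connected. So $\wt E_i=D^m_i$, which is simply exceptional.

Let $l\geq1$. Since $q\circ f^l=g^l\circ q$ and $g$ is constant on $D_i$, the map $q$ is constant on $f^l(\wt E_i)$. As a set, $f^l(\wt E_i)$ is therefore either contained in $\wt E_i=q^{-1}(D_i)$ or disjoint from it. The first case is excluded, because $f^l$ maps no non-empty compact set into itself. Thus the covering map is injective on $\wt E_i$, hence on a neighborhood of it, and the image of $\wt E_i$ is simply exceptional.
\end{proof}

\begin{Ex}
A minimal $X$ has a Kato datum in which each center, in every $N_m$, lies on the exceptional curve of the preceding blow up \cite{D1}. Then $P_k=\{k+1,\dots,k+s_k\}$, where $s_k=-C_k^2-1\geq1$ is periodic in $k$, and
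$$\wt E_i=\sum_{l\geq i}a_lC_l,\qquad a_i=1,\qquad a_l=\sum_{i\leq k<l\leq k+s_k}a_k\quad(l>i).$$
This is the series of \cite[Proposition 4.6]{DT}. Its coefficients are positive and non-decreasing. If all $s_k=1$ (Enoki surfaces), they are all equal to $1$. Otherwise they tend to infinity, since $a_{k+2}\geq a_{k+1}+a_k$ whenever $s_k\geq2$. If all $s_k=2$, they are the Fibonacci numbers.
\end{Ex}

\section{The divisor in a family}

We use two elementary facts about effective divisors in the total space of a holomorphic submersion with connected fibers.

First, a divisor which contains no fiber is flat over the base. Indeed, its local equations are not zero divisors in the local rings of the fibers, so the local flatness criterion applies \cite[Theorem 22.5]{Ma}.

Second, two such divisors with the same restriction to every fiber are equal. After removing their common part, they have the same support and no common component, so both vanish.

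\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{local}, $B$ is covered by balls $U$ over which $\cX$ is glued from a family of Kato data. Over $U$, the cover $\wt\cX$ is the corresponding family of chains, and $\wt e=\wt e_i$ for a fixed index $i$. The map $q$ is holomorphic jointly in the point and the parameter. The divisors $D_j$ are the fibers of a single divisor, namely the total transform of the exceptional divisor over the $j$-th blown up section. So formula \eqref{formula} defines an effective divisor in $\wt\cX|_U$ whose restriction to each fiber is the divisor $\wt E_i$ of that fiber.

This divisor contains no fiber, so it is flat over $U$. Its fibers have the properties (1)--(3) by Proposition \ref{fiber}. By the uniqueness in (1), the divisors constructed over two balls have the same fibers over their intersection. Hence they agree there, and together they define $\wt\cE$.
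\end{proof}

\begin{proof}[Proof of Theorem \ref{codim}]
The preceding proof is local on the base, so it gives a divisor $\wt\cE$ over $B\setminus Z$. As $B\setminus Z$ is connected, one generator $f$ of the deck group moves points towards the pseudo-concave end in all fibers over $B\setminus Z$. By \eqref{formula}, the sum
$$\wt{\mathcal F}:=\sum_{l\geq0}f^l(\wt\cE)$$
is locally finite over $B\setminus Z$. By the Remmert--Stein theorem \cite{RS}, effective divisors extend uniquely across analytic sets of codimension $\geq2$. So $\wt\cE$ and $\wt{\mathcal F}$ extend to $\wt\cX$, and the extensions still satisfy $\sum_{l=0}^Nf^l(\wt\cE)\leq\wt{\mathcal F}$ for every $N$.

Let $b\in Z$, and let $L\subset\wt X_b$ be a compact set whose translates cover $\wt X_b$. Only finitely many components of $\wt{\mathcal F}$ meet $L$, and each has finite multiplicity. Hence only finitely many of the divisors $f^l(\wt\cE)$, $l\geq0$, meet $L$. In other words
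$$\wt\cE\cap f^{-l}(L)=\emptyset\qquad\text{for }l\gg0 .$$
This shows that $\wt\cE$ does not contain $\wt X_b$, and that $\wt E_b$ is bounded towards the pseudo-convex end. In particular $\wt\cE$ is flat over $B$. The restriction of $c_1(\mathcal O(\wt\cE))$ to the fibers is locally constant, so $\wt E_b$ represents the image of $\wt e$.

Finally, suppose that $\wt E_b$ is compact. The map $H_2\to H_2^{\rm BM}$ is injective, as one sees on the basis $(\wt e_k)$, so $[\wt E_b]=\wt e$. The image of $\wt E_b$ in $X_b$ then has canonical degree $-1$, so it has a component $C$ with $K\cdot C<0$. The intersection form of $X_b$ is negative definite, like that of the other fibers, so $C^2<0$. By adjunction $C$ is an exceptional curve of the first kind. This contradicts the minimality of $X_b$.
\end{proof}

\end{document}
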